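\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{A Characterization of Triples of Geometric Permutations in $\R^3$\\ by Forbidden Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which triples of permutations occur as geometric permutations of pairwise disjoint convex sets in $\R^3$. We prove the conjecture of Goaoc, Holmsen and Nicaud that, once two reference points are marked on each line, every minimal obstruction involves at most four sets. We deduce that realizability can be decided in $O(n\log n)$ time, where the previous bound was exponential. We also show that there are only finitely many minimally forbidden triples, the largest having size between $12$ and $144$. The proofs use no computer.
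\end{abstract}

\section{Introduction}

A line that meets each of $n$ pairwise disjoint convex sets in $\R^d$ does so in a definite order. This order, taken up to reversal, is a \emph{geometric permutation} of the family. A list of permutations is \emph{realizable} if a single family has all of them among its geometric permutations, and \emph{forbidden} otherwise.

In $\R^3$ any two permutations are realizable, but some triples are not~\cite{AK}. Goaoc, Holmsen and Nicaud~\cite{GHN} explored small triples by computer and made two conjectures. The weaker one is that realizability of a triple can be decided in polynomial time. The stronger one is that the obstructions they found, in the tagged setting described below, are the only ones. We prove both.

\paragraph{Conventions.}
Realizability always refers to $\R^3$. A permutation is a word in which each of $n$ symbols appears once, and $n$ is its \emph{size}. Following~\cite{GHN}, we consider the three lines $\ell_x,\ell_y,\ell_z$ that carry the vertices of the triangles
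\[
T_p=\operatorname{conv}\{(x_p,1,0),\ (0,y_p,1),\ (1,0,z_p)\},
\]
with one triangle for each symbol $p$. A \emph{tagged pattern} is a triple $(\pi_x,\pi_y,\pi_z)$ of permutations in which two tags $\zero$ and $\one$ have been inserted, in this order, into each word. The first word prescribes the order of the numbers $x_p$, $0$ and $1$, and likewise for the other two. A \emph{canonical realization} is a choice of coordinates with these orders for which the triangles are pairwise disjoint.

A \emph{rotation} $(a,b,c)$ is one of $(x,y,z)$, $(y,z,x)$, $(z,x,y)$. Given a rotation, we write
\[
p\searrow q \ \text{ if } a_p<a_q \text{ and } c_p>c_q,
\qquad
p\nearrow q \ \text{ if } a_p<a_q \text{ and } c_p<c_q .
\]
We write $[u,v]$ for the closed interval with ends $u$ and $v$, \emph{whichever is larger}.

\subsection{Contributions}

\paragraph{Forbidden patterns.}
Our main result describes the realizable tagged patterns of every size.

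\begin{theorem}\label{t:main}
A tagged pattern has a canonical realization if and only if, for each rotation $(a,b,c)$, it contains none of the following:
\begin{enumerate}
\item[(F2)] symbols $p,o$ with $a_p\in[0,a_o]$, $b_o\in[1,b_p]$ and $c_o<c_p$;
\item[(F3)] symbols $o\searrow p\searrow r$ with $1<b_o,b_r<b_p$ or $b_p<b_o,b_r<0$;
\item[(F4)] symbols $o\searrow p\searrow q\searrow r$ with $b_q<b_r<b_o<b_p$ or $b_p<b_o<b_r<b_q$.
\end{enumerate}
\end{theorem}

In particular, a tagged pattern has a canonical realization as soon as all its restrictions to at most four symbols do. This is the stronger conjecture of~\cite[Section~1.1]{GHN}, which was verified there up to size~$6$.

\paragraph{Algorithm.}
The algorithm of~\cite{GHN} tests a triple in $O(6^nn^{10})$ time. We settle their Conjecture~3 with a nearly linear bound.

\begin{theorem}\label{t:algo}
The realizability of a triple of permutations of size $n$ can be decided in $O(n\log n)$ time. If the triple is realizable, a realization by triangles can be computed in $O(n^2)$ time.
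\end{theorem}

\paragraph{A Helly-type theorem.}
Theorem~\ref{t:main} does not by itself bound the obstructions for untagged triples, since different restrictions may need different tags. We show that such a bound exists nonetheless.

\begin{theorem}\label{t:helly}
A triple of permutations is realizable if and only if all its restrictions to at most $144$ symbols are realizable. The constant $144$ cannot be replaced by any number smaller than $12$.
\end{theorem}

Thus there are finitely many minimally forbidden triples, and the triples of size $6$ tabulated in~\cite{GHN} are not all of them. We do not determine the best constant.

\subsection{Discussion and related work}

\paragraph{Geometric transversals.}
Geometric permutations were introduced in~\cite{KLZ} and are a main tool in Tverberg's Helly-type theorem for disjoint translates~\cite{Tv}. Their maximum number is $2n-2$ in the plane for $n\ge4$~\cite{ES}. In $\R^3$ it lies between $\Omega(n^2)$ and $O(n^3\log n)$~\cite{RKS}, and we do not narrow this gap. For recent work on the topology of the space of line transversals, see~\cite{CGH,JT}.

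\paragraph{Forbidden patterns.}
Asinowski and Katchalski~\cite{AK} found a forbidden triple of size~$6$, and~\cite[Theorem~1]{GHN} shows that none is smaller. The obstructions of Theorem~\ref{t:main} are a compact form of those found in~\cite[Section~6]{GHN}. Their necessity was proved there geometrically for sizes $2$ and $3$, and by computer for size~$4$. We give a short direct proof, but the new content of the theorem is their sufficiency. We know of no earlier progress on either conjecture.

\paragraph{Methods.}
We take from~\cite{GHN} the canonical lines, the tags, and the idea of comparing coordinates on different lines through the map $t\mapsto 1/(1-t)$. We replace their triangle intersection test by a sweep along the common transversals of the three lines. A realization then becomes a monotone path in a grid with obstacles, much as in the free-space diagrams of Alt and Godau~\cite{AG}. We show that this path can be built greedily.

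\section{Parameterization by a sweep}\label{s:sweep}

We first express disjointness in terms of one parameter, and then show that the three obstructions are indeed forbidden.

\paragraph{Canonical realizations.}
We use the following reduction.

\begin{lemma}[{\cite[Lemma~4]{GHN}}]\label{l:canon}
If a triple is realizable then, after reversing some of its permutations, it is realized by the lines $\ell_x,\ell_y,\ell_z$ and pairwise disjoint triangles $T_p$.
\end{lemma}

A small perturbation makes all coordinates different from $0$ and $1$. Hence a triple is realizable if and only if one of its eight \emph{reversals} can be tagged so as to have a canonical realization.

The configuration has two useful symmetries. The map $(w_1,w_2,w_3)\mapsto(w_3,w_1,w_2)$ permutes the lines cyclically and preserves their coordinates. The map $(w_1,w_2,w_3)\mapsto(1-w_3,1-w_2,1-w_1)$ replaces $(x_p,y_p,z_p)$ by $(1-z_p,1-y_p,1-x_p)$.

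\paragraph{Collisions.}
For $t\in[0,1]$ put
\[
A(t)=1-\frac1t,\qquad C(t)=\frac1{1-t},
\]
with $A(0)=-\infty$ and $C(1)=+\infty$. These functions increase from $-\infty$ to $0$ and from $1$ to $+\infty$, respectively. For $0<t<1$, the points with coordinates $A(t),t,C(t)$ on $\ell_a,\ell_b,\ell_c$ are collinear. Given a rotation, an ordered pair $(p,o)$ of distinct symbols \emph{collides at time $t$} if
\begin{equation}\label{e:coll}
a_p\in[A(t),a_o],\qquad b_o\in[t,b_p],\qquad c_p\in[C(t),c_o].
\end{equation}

\begin{lemma}\label{l:sweep}
Two triangles $T_p,T_o$ with no common vertex intersect if and only if $(p,o)$ or $(o,p)$ collides at some time, for some rotation.
\end{lemma}

\begin{proof}
The triangles meet exactly when their vertices can be given nonnegative weights $(u_x,u_y,u_z)$ and $(v_x,v_y,v_z)$, not all zero, with the same total and the same barycenter. With $d=u-v$, this reads $d_x+d_y+d_z=0$ and
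\[
u_xx_p-v_xx_o=-d_z,\qquad u_yy_p-v_yy_o=-d_x,\qquad u_zz_p-v_zz_o=-d_y .
\]
If $d=0$, these equations force $u=v=0$. So $d\neq0$ and, after exchanging $p$ and $o$ if needed, exactly one entry of $d$ is negative. By cyclic symmetry it suffices to treat the case $d_y<0$, and we scale so that $d=(t,-1,1-t)$ with $t\in[0,1]$. Substituting $u_x=v_x+t$, $v_y=u_y+1$ and $u_z=v_z+1-t$ gives
\[
v_x(x_o-x_p)=tx_p+1-t,\qquad u_y(y_p-y_o)=y_o-t,\qquad v_z(z_o-z_p)=(1-t)z_p-1 .
\]
This system has a solution with $v_x,u_y,v_z\ge0$ if and only if~\eqref{e:coll} holds for the rotation $(x,y,z)$.
\end{proof}

A collision at time $1$ is precisely (F2). A collision of $(p,o)$ at time $0$ is (F2) for the rotation $(b,c,a)$ and the pair $(o,p)$.

\paragraph{Necessity.}
We can now prove the easy half of Theorem~\ref{t:main}.

\begin{proposition}\label{p:nec}
A canonical realization contains none of (F2), (F3), (F4).
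\end{proposition}

\begin{proof}
We have just dealt with (F2). For the others we use the following remark. Suppose that $A(t)=a_p$ and $c_r<c_p<c_o$. Then one of $(p,o)$ and $(p,r)$ satisfies the first and third conditions of~\eqref{e:coll}, so $b_o$ and $b_r$ cannot both lie in $[t,b_p]$.

In (F3), both $b_o$ and $b_r$ lie in $[t,b_p]$ for every $t\in[0,1]$. The remark therefore excludes $a_p<0$. If $a_p>0$, then $(p,r)$ collides at time~$1$.

In (F4), the second symmetry lets us assume $b_q<b_r<b_o<b_p$. If $a_q>0$, then either $b_r<1$ and $q,r$ form (F2), or $b_r>1$ and $o,p,r$ form (F3). So $a_p=A(t)$ and $a_q=A(t')$ for some $t<t'$. The remark, applied to $p$ and then to $q$, gives $b_r<t<t'<b_o$. As $(p,o)$ does not collide at time $t$, we have $c_p<C(t)$. As $(q,r)$ does not collide at time $t'$, we have $C(t')<c_q$. This contradicts $c_q<c_p$.
\end{proof}

\section{Combinatorial scheduling}\label{s:sched}

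We now prove sufficiency. Fix a tagged pattern with no obstruction, and a rotation $(a,b,c)$. The absence of (F2) has the following consequences.
\begin{enumerate}
\item[(C1)] If $p\nearrow q$ and $c_p>1$, then we do not have $0<b_q<b_p$.
\item[(C2)] If $p\nearrow q$ and $a_q<0$, then neither $b_q<b_p<1$ nor $1<b_p<b_q$.
\item[(C3)] If $p\nearrow q$, $c_p>1$ and $a_q<0$, then $b_p<b_q$.
\item[(C4)] If $p\searrow q$ and $a_p>0$, then neither $b_p<b_q<1$ nor $1<b_q<b_p$.
\end{enumerate}
Indeed, (C1) excludes a collision at time $0$, (C2) and (C4) exclude collisions at time $1$, and (C3) excludes (F2) for the rotation $(c,a,b)$.

\paragraph{Definitions.}
The \emph{events} are the coordinates reached by the sweep: the $a_p<0$, the $b_p\in(0,1)$ and the $c_p>1$. The pattern orders the events of each line, and we must merge these three lists. We \emph{schedule} events one at a time, each being the next on its line.

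At a given stage, a coordinate is \emph{passed} if it is a scheduled event, a $b_p<0$, or a $c_p<1$. All other coordinates are \emph{pending}. On each line the passed coordinates precede the pending ones. Note that a passed $a_p$ is negative and that a pending $c_p$ exceeds~$1$. In these terms, $(p,o)$ \emph{collides} at a stage if all of the following hold:
\begin{itemize}
\item $a_p$ is pending if $a_p<a_o$, and passed if $a_p>a_o$;
\item $b_o$ is pending if $b_o<b_p$, and passed if $b_o>b_p$;
\item $c_p$ is pending if $c_p<c_o$, and passed if $c_p>c_o$.
\end{itemize}
The initial stage corresponds to time $0$ and has no collision.

\paragraph{The greedy rule.}
We denote the next events on the three lines, when they exist, by $a_i$, $b_j$ and $c_k$. We may schedule $a_i$ or $c_k$ whenever this creates no collision; otherwise that event is \emph{blocked}. We may schedule $b_j$ when it is \emph{ready}, meaning that for every $q$ with $b_q<b_j$:
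\begin{enumerate}
\item[(R1)] if $q\searrow j$, then $a_q$ is passed;
\item[(R2)] if $j\searrow q$ and $a_q<0$, then $c_q$ is passed;
\item[(R3)] if $q\nearrow j$, then $a_q$ or $c_q$ is passed.
\end{enumerate}
Scheduling a ready event creates no collision. A new colliding pair would be some $(q,j)$ with $b_q<b_j$. Conditions (R1)--(R3) exclude three of the relative positions of $q$ and $j$, and (C2) excludes $j\nearrow q$ with $a_q$ passed. So every stage that we reach is free of collisions.

\paragraph{Blocked events.}
If $a_i$ is blocked, the new colliding pair is some $(i,o)$ with $a_o<a_i$. One of the following then holds:
\begin{enumerate}
\item[(A1)] $o\searrow i$, $c_i$ is pending, $b_o$ is pending and $b_o<b_i$;
\item[(A2)] $o\nearrow i$, $c_i$ is passed, $b_o$ is pending, $b_o<b_i$ and $b_o<1$;
\item[(A3)] $o\searrow i$, $c_i$ is pending and $b_i<b_o<0$.
\end{enumerate}
The last inequality of (A2) comes from (C2). To see that the list is complete, suppose that $b_o$ is passed, so $b_i<b_o<1$. Then (C2) excludes $o\nearrow i$. Moreover $b_o$ is not an event, since (R2) would have required $c_i$ to be passed before it.

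In the same way, using (R1) in place of (R2), if $c_k$ is blocked then some symbol $o'$ satisfies one of:
\begin{enumerate}
\item[(B1)] $k\searrow o'$, $a_k$ is pending, $b_{o'}$ is pending and $b_{o'}<b_k$;
\item[(B2)] $o'\nearrow k$, $a_k$ is passed, $b_{o'}$ is pending, $b_{o'}<b_k$ and $b_{o'}<1$;
\item[(B3)] $k\searrow o'$, $a_k$ is pending and $b_k<b_{o'}<0$.
\end{enumerate}

\begin{claim}\label{c:pos}
Suppose that (A1) or (A2) holds. If $a_q$ is a pending event and $b_q<b_o$, then $i\searrow q$.
\end{claim}

\begin{proof}
Since $b_q<b_o<b_i$, we have $q\ne i$ and so $a_i<a_q$. Suppose that $i\nearrow q$. In case (A1) we have $c_i>1$, contradicting (C3). In case (A2) we have $o\nearrow q$ and $b_q<b_o<1$, contradicting (C2).
\end{proof}

\begin{claim}\label{c:push}
Suppose that $a_q<0$ and $b_q<b_r$, where $b_r$ is passed or is the next event on $\ell_b$.
\begin{enumerate}
\item[(i)] If $q\searrow r$ and $a_q$ is pending, then $a_i$ exists and neither (A1) nor (A2) holds.
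\item[(ii)] If $r\searrow q$ and $c_q$ is pending, then $c_k$ exists and neither (B1) nor (B2) holds.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The event $a_i$ exists because $a_q$ is a pending event. Under (A1) or (A2) we have $b_q<b_r\le b_o<b_i$, and Claim~\ref{c:pos} gives $i\searrow q\searrow r$. In case (A1), the symbols $o,i,q,r$ form (F4). In case (A2), $c_i$ and $c_q$ are passed while $a_i$ and $a_q$ are pending. So $(i,r)$ already collides if $b_r$ is pending, and $(q,r)$ already collides if $b_r$ is passed.

(ii) The event $c_k$ exists because $c_q$ is a pending event. Under (B1) or (B2) we have $b_q<b_r\le b_{o'}<b_k$, and so $1<c_k<c_q$. Since (C3) excludes $k\nearrow q$, we get $r\searrow q\searrow k$. In case (B1), the symbols $r,q,k,o'$ form (F4). In case (B2), $a_q$ and $a_k$ are passed while $c_q$ and $c_k$ are pending. So $(k,r)$ already collides if $b_r$ is pending, and $(q,r)$ already collides if $b_r$ is passed.
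\end{proof}

\paragraph{Absence of deadlocks.}
The next statement is the heart of the proof.

\begin{proposition}\label{p:greedy}
As long as some event is pending, the greedy rule allows some event to be scheduled.
\end{proposition}

\begin{proof}
Suppose not. Then $a_i$ and $c_k$ are blocked and $b_j$ is not ready, whenever they exist. We note that if $a_i$ and $c_k$ exist and both $c_i$ and $a_k$ are pending, then $a_i\le a_k$ and $c_k\le c_i$, so
\begin{equation}\label{e:ik}
i=k\quad\text{or}\quad i\searrow k .
\end{equation}

\emph{Step 1: neither (A3) nor (B3) holds.}
If (A3) holds, then Claim~\ref{c:push}(ii) with $(q,r)=(i,o)$ shows that (B3) holds. If (B3) holds, then $a_k<0$ by (C4), and Claim~\ref{c:push}(i) with $(q,r)=(k,o')$ shows that (A3) holds. Suppose that both hold, and let $p\in\{i,k\}$ minimize $b_p$. By~\eqref{e:ik} we have $o\searrow p\searrow o'$, and $b_p<b_o,b_{o'}<0$. This is (F3).

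\emph{Step 2: no event is pending on $\ell_b$.}
Otherwise some $q$ with $b_q<b_j$ violates (R1), (R2) or (R3). If it violates (R1), then $a_q<0$ by (C4), and Claim~\ref{c:push}(i) with $r=j$ shows, together with Step~1, that $a_i$ is not blocked. If it violates (R2), then Claim~\ref{c:push}(ii) shows likewise that $c_k$ is not blocked. So $q\nearrow j$, and $a_q$ and $c_q$ are pending.

Hence $c_k$ exists and (B1) or (B2) holds. We have $b_q<b_j\le b_{o'}<b_k$, and so $c_k<c_q<c_j$. Since (C1) excludes $k\nearrow j$, we get $a_q<a_j<a_k$. Thus $a_k$ is pending, we are in case (B1), and
\[
q\searrow k\searrow o' .
\]
Now apply (C4) to $q\searrow o'$ if $b_{o'}<1$, and to $k\searrow o'$ if $b_{o'}>1$. Either way $a_q<0$.

Hence $a_i$ exists and (A1) or (A2) holds, with $b_q<b_j\le b_o$. Claim~\ref{c:pos} gives $i\searrow q$. As $c_q$ is pending, so is $c_i$, and we are in case (A1). Altogether,
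\[
o\searrow i\searrow q\searrow k\searrow o',\qquad b_q<b_o<b_i,\qquad b_q<b_{o'}<b_k .
\]
If $b_{o'}<b_o$, then $o,i,q,o'$ form (F4). Otherwise $o,q,k,o'$ do.

\emph{Step 3: conclusion.}
Every pending coordinate on $\ell_b$ now exceeds $1$, so only (A1) and (B1) can hold. If $a_i$ exists, then $c_i$ is pending, so $c_k$ exists. If $c_k$ exists, then $a_k$ is pending and is negative by (C4), so $a_i$ exists. As some event is pending, both exist. Let $p\in\{i,k\}$ maximize $b_p$. By~\eqref{e:ik} we have $o\searrow p\searrow o'$, and $1<b_o,b_{o'}<b_p$. This is (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Necessity is Proposition~\ref{p:nec}. For sufficiency, schedule all events of each rotation by Proposition~\ref{p:greedy}. If a rotation has $N$ events, give the $m$th one the time $t=m/(N+1)$. Give it the value $A(t)$, $t$ or $C(t)$, according to whether it lies on $\ell_a$, $\ell_b$ or $\ell_c$. Each of the $3n$ coordinates is an event of exactly one rotation. So this defines all coordinates, and they are in the prescribed order.

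A collision at a time other than an event time would be a collision at one of the stages. At an event time at most one condition of~\eqref{e:coll} is tight, so a collision would persist slightly earlier or slightly later. Hence there is no collision, and the triangles are disjoint by Lemma~\ref{l:sweep}.
\end{proof}

\section{Algorithm}\label{s:algo}

It remains to choose the tags. We show that, for each of the eight reversals, this is an instance of \textsc{2-Sat}.

\subsection{Outline}

Fix a reversal, and let $a_p$ now denote the rank of $p$ in $\pi_a$. A \emph{placement} chooses, for each line, half-integers $s_a\le e_a$ as the positions of $\zero$ and $\one$. A \emph{literal} is a statement $w<a_p$ or $w>a_p$ with $w\in\{s_a,e_a\}$.

We write $\lambda\vdash\mu$ if every placement that satisfies $\lambda$ satisfies $\mu$. In that case $\lambda$ and $\mu$ are bounds in the same direction. Moreover they concern the same tag, unless they have one of the forms
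\begin{equation}\label{e:switch}
(s_a>\cdot\,)\vdash(e_a>\cdot\,)\qquad\text{or}\qquad (e_a<\cdot\,)\vdash(s_a<\cdot\,).
\end{equation}
The relation $\vdash$ is generated by $O(n)$ implications, and the truth assignments that respect them are exactly those given by placements.

Obstruction (F4) does not involve the tags. Avoiding (F2) means satisfying, for each rotation and all $p,o$ with $c_o<c_p$, the \emph{pair clause}
\begin{equation}\label{e:pair}
\neg\bigl(a_p\in[s_a,a_o]\ \text{ and }\ b_o\in[e_b,b_p]\bigr).
\end{equation}
Each of its two conditions is a literal. Avoiding (F3) means satisfying, for each rotation and all $o\searrow p\searrow r$, the \emph{unit clauses}
\begin{equation}\label{e:unit}
e_b>\min(b_o,b_r)\ \text{ if } b_p>b_o,b_r,\qquad s_b<\max(b_o,b_r)\ \text{ if } b_p<b_o,b_r .
\end{equation}
By Theorem~\ref{t:main}, the reversal has a canonical realization if and only if it avoids (F4) and this formula is satisfiable.

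\subsection{Description}

\begin{proof}[Proof of Theorem~\ref{t:algo}]
We perform the following steps for each reversal.

\emph{Neighbors.}
Fix a rotation. For each symbol $p$, each of the four quadrants at $(a_p,c_p)$ and each side of $b_p$, consider the symbols $o$ in that quadrant with $b_o$ on that side. If there is any, call the one with $b_o$ closest to $b_p$ a \emph{neighbor} of $p$. For a given quadrant and side, we scan $\pi_b$ and keep the symbols that still lack a neighbor in a priority search tree~\cite{McC}. Each new symbol reports and deletes the stored symbols in the opposite quadrant, and is then inserted. This finds all neighbors in $O(n\log n)$ time.

\emph{Testing (F4).}
Let $u(p)$ be the largest $b_o<b_p$ with $o\searrow p$, and let $v(q)$ be the smallest $b_r>b_q$ with $q\searrow r$. Both are given by neighbors. The first form of (F4) occurs if and only if $v(q)<u(p)$ for some $p\searrow q$. We test this in $O(n\log n)$ time by scanning $\pi_a$ and maintaining maxima of $u$ in a balanced tree ordered by $c$. The second form is the first one with $\pi_b$ reversed.

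\emph{Solving the formula.}
In~\eqref{e:pair} and~\eqref{e:unit}, replacing $o$ and $r$ by the corresponding neighbors of $p$ can only strengthen the clause. So $O(n)$ clauses suffice, and satisfiability is decided in linear time~\cite{APT}.

By Lemma~\ref{l:canon}, the triple is realizable if and only if some reversal passes both tests. A satisfying assignment then provides the tags, and Section~\ref{s:sched} provides the triangles. There are $3n$ scheduling steps, and testing whether an event is blocked or ready takes $O(n)$ time.
\end{proof}

\section{Minimally forbidden triples}\label{s:helly}

We prove Theorem~\ref{t:helly} by showing that the formula of Section~\ref{s:algo}, when unsatisfiable, has a refutation of bounded size.

\subsection{Upper bound}

Fix a reversal. A placement is \emph{valid on} a set of symbols if it satisfies all clauses~\eqref{e:pair} and~\eqref{e:unit} formed by symbols of that set. A literal is \emph{cheap} if, for some set of at most six symbols, it holds in every placement valid on that set. The unit clauses are cheap.

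Each pair clause gives two implications, which we call \emph{arrows}. An arrow involves two symbols and joins a literal on $s_a$ and a literal on $e_b$, for some rotation. A \emph{chain} of length $m$ from $\lambda$ to $\mu$ is a sequence
\[
\lambda\vdash\alpha_1\to\beta_1\vdash\alpha_2\to\beta_2\vdash\dots\vdash\alpha_m\to\beta_m\vdash\mu
\]
in which each $\alpha_i\to\beta_i$ is an arrow. We call it \emph{reducible} if one of the following holds:
\begin{itemize}
\item there is a shorter chain from $\lambda$ to $\mu$;
\item one of $\beta_1,\alpha_2,\dots,\alpha_m,\beta_m$ is cheap;
\item one of $\alpha_1,\beta_1,\dots,\beta_{m-1},\alpha_m$ has a cheap negation.
\end{itemize}
Reducibility is preserved by extending a chain and by taking its contrapositive.

\begin{lemma}\label{l:chain}
Every chain of length at least four is reducible.
\end{lemma}

\begin{proof}
Suppose that some chain of length four is irreducible.

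\emph{Step 1: no U-turns.}
Suppose that a literal $\nu$ is followed, at most three arrows later, by a bound $\nu'$ on the same tag in the opposite direction. Then $\neg\nu\vee\nu'$ holds in every placement valid on the at most six symbols of these arrows. One of $\neg\nu$ and $\nu'$ implies the other, so the weaker of the two is cheap. This is excluded.

\emph{Step 2: $\beta_i$ and $\alpha_{i+1}$ concern different tags.}
Otherwise both arrows join the same two tags $s_a,e_b$. By Step~1, $\alpha_i$ and $\beta_{i+1}$ are bounds in the same direction. We will use only the clauses~\eqref{e:pair} of this rotation. This family of clauses is invariant under reversing $a$, under reversing $b$, and under exchanging $(a,s_a)$ with $(b,e_b)$ while reversing $c$. So we may assume that the arrows are
\[
(s_a>a_p)\to(e_b>b_o)\ \vdash\ (e_b>b_{o'})\to(s_a>a_{p'}).
\]
We have $a_p<a_{p'}$, as otherwise $\alpha_i\vdash\beta_{i+1}$ shortens the chain. Reading off~\eqref{e:pair}, we get
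\[
a_o<a_p<a_{p'}<a_{o'},\qquad b_{p'}<b_{o'}\le b_o<b_p,\qquad c_o<c_p,\qquad c_{o'}<c_{p'} .
\]
If $c_o<c_{p'}$, the clause of $(p',o)$ forbids $\beta_i\wedge\beta_{i+1}$. Both literals follow from $\alpha_i$, so $\neg\alpha_i$ is cheap. Otherwise $c_{o'}<c_p$, and the clause of $(p,o')$ forbids $\neg\alpha_i\wedge\neg\alpha_{i+1}$. Both literals follow from $\neg\beta_{i+1}$, so $\beta_{i+1}$ is cheap. Both conclusions are excluded.

\emph{Step 3: the chain winds around the three lines.}
Each of the three relations $\beta_i\vdash\alpha_{i+1}$ now has one of the forms~\eqref{e:switch}. Since an arrow joins an $s$-tag and an $e$-tag, all three have the same form. After taking the contrapositive and rotating if needed, $\beta_1,\beta_2,\beta_3$ are lower bounds on $s_x,s_z,s_y$, and $\alpha_2,\alpha_3,\alpha_4$ are lower bounds on $e_x,e_z,e_y$. By Step~1, $\alpha_1$ and $\beta_4$ are lower bounds too. We write the first and fourth arrows as
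\[
(e_y>y_o)\to(s_x>x_p),\qquad (e_y>y_{o'})\to(s_x>x_{p'}),
\]
and we write $\beta_2$ as $(s_z>\zeta)$. We have $y_o<y_{o'}$ and $x_p<x_{p'}$, as otherwise $\alpha_1\vdash\alpha_4$ or $\beta_1\vdash\beta_4$ shortens the chain. Call a pair $(u,v)$ \emph{inverted} if $x_u<x_v$, $y_u<y_v$ and $z_u>z_v$. By~\eqref{e:pair}, the pairs $(p,o)$ and $(p',o')$ are inverted.

Since $\neg\beta_2$ is not cheap, some placement valid on the symbols of arrows $1,3,4$ satisfies $\beta_2$. Since $\beta_2$ is not cheap, some placement valid on the symbols of arrows $1,2,4$ violates it. We mark these placements by $+$ and $-$. Following the chain forward and backward from $\beta_2$ gives
\[
\begin{array}{lll}
e_z^+>\zeta, & e_y^+\ge s_y^+>y_{o'}, & s_x^+>x_{p'},\\[3pt]
s_z^-<\zeta, & s_x^-\le e_x^-<x_p, & e_y^-<y_o .
\end{array}
\]
Both placements are valid on $\{p,o,p',o'\}$. Let $(u,v)$ be an inverted pair in this set. The clauses of $(v,u)$ for the rotations $(y,z,x)$ and $(z,x,y)$ give
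\begin{equation}\label{e:inv}
y_v<s_y^+\ \Rightarrow\ z_u>e_z^+,\qquad\qquad x_u>e_x^-\ \Rightarrow\ z_v<s_z^- .
\end{equation}
Therefore $z_o<\zeta<e_z^+<z_p,z_{p'}$, and in particular $o\ne p'$. Consider the clause of $(p',o)$ for the rotation $(x,y,z)$.
\begin{itemize}
\item If $x_{p'}<x_o$ and $y_{p'}<y_o$, it gives the arrow $\alpha_1\to\beta_4$, which shortens the chain.
\item If $x_{p'}>x_o$ and $y_{p'}<y_o$, the placement $+$ violates it.
\item If $x_{p'}<x_o$ and $y_{p'}>y_o$, the placement $-$ violates it.
\end{itemize}
In the remaining case, $y_p<y_o<y_{p'}$, and we recall that $x_p<x_{p'}$. If $z_p>z_{p'}$, then $(p,p')$ is inverted and~\eqref{e:inv} gives $z_{p'}<\zeta$, which is false. If $z_p<z_{p'}$, then $y_p<y_{p'}<s_y^+$ and $e_z^+<z_p<z_{p'}$. So the placement $+$ violates the clause of $(p',p)$ for the rotation $(y,z,x)$. This final contradiction proves the lemma.
\end{proof}

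\begin{proposition}\label{p:18}
If no tagging of a triple has a canonical realization, then the same holds for some restriction of it to at most $18$ symbols.
\end{proposition}

\begin{proof}
If (F4) occurs, four symbols suffice. Otherwise the formula of Section~\ref{s:algo} is unsatisfiable. Every tagging of a restriction extends to a placement, so it is enough to find at most $18$ symbols on which no placement is valid.

Suppose first that some chain leads from a cheap literal to the negation of a cheap literal. A shortest such chain is irreducible, so it has at most three arrows. Their symbols, together with those that make the two literals cheap, form a set of at most $6+6+6$ symbols on which no placement is valid.

Suppose now that there is no such chain. Represent each unit clause $\nu$ by an arc $\neg\nu\to\nu$. By the \textsc{2-Sat} criterion~\cite{APT}, the implication graph has a closed walk through some literal $\lambda$ and its negation. This walk uses no unit arc, since the part from one unit arc to the next would be a chain of the excluded kind. So there are chains from $\lambda$ to $\neg\lambda$ and back, and we take shortest ones. By contraposition, every literal on them is joined to its negation by chains in both directions. Hence neither that literal nor its negation is cheap. Both chains are thus irreducible, and no placement is valid on their at most $12$ symbols.
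\end{proof}

Given a forbidden triple, apply Proposition~\ref{p:18} to each of its eight reversals and take the union of the resulting sets. It has at most $144$ symbols, and the restriction to it is forbidden by Lemma~\ref{l:canon}. Restrictions of realizable triples are realizable, so the first statement of Theorem~\ref{t:helly} follows.

\subsection{Size twelve}

Take three disjoint blocks $I,J,K$ of four symbols each. Numbering the symbols of a block from $1$ to $4$, we use the superscripts $\uparrow$, $\downarrow$ and $*$ for the words $1234$, $4321$ and $2143$. The next statement completes the proof of Theorem~\ref{t:helly}.

\begin{proposition}
The triple
\[
\pi_x=J^\uparrow I^*K^\downarrow,\qquad \pi_y=K^\uparrow J^*I^\downarrow,\qquad \pi_z=I^\uparrow K^*J^\downarrow
\]
is forbidden, and deleting any one symbol makes it realizable.
\end{proposition}

\begin{proof}
In any reversal, some two of the permutations are both reversed or both unchanged. These two order one of the blocks in opposite ways, and the third orders it as $2143$ or $3412$. This is (F4), so the triple is forbidden.

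By cyclic symmetry, we may assume that the deleted symbol lies in $J$. Reverse $\pi_y$, which then starts with $I^\uparrow$ and ends with $K^\downarrow$. Place the tags so that $x_p<0$, $0<y_p<1$ and $z_p>1$ for all $p$.

Call a pair of symbols \emph{bad} if $x$ and $z$ order it in one way and $y$ in the other. There is no bad pair: $x$ and $z$ disagree on every pair that meets $J$, the order $y$ agrees with $z$ inside $I$ and with $x$ inside $K$, and all three put $I$ before $K$.

With our tags, (F2) for any rotation would be a bad pair. On a set of symbols where $y$ and $z$ are opposite, $x$ must agree with $y$. On a set where $x$ and $y$ are opposite, $z$ must agree with $y$. This excludes (F3) and (F4) when $b=x$ or $b=z$. The tags exclude (F3) when $b=y$.

It remains to exclude (F4) when $b=y$. In such an occurrence, $x$ and $z$ disagree on all pairs. Each of the four symbols lies in one pair on which $y$ agrees with $x$, and in another on which $y$ agrees with $z$. But among the pairs on which $x$ and $z$ disagree, $y$ agrees with $z$ on those that meet $I$, and with $x$ on those that meet $K$. So all four symbols lie in $J$, which has only three left. The triple is therefore realizable by Theorem~\ref{t:main}.
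\end{proof}

\end{document}
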